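# When Acceleration Driven Clause Learning Terminates

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Acceleration Driven Clause Learning* (ADCL) is a calculus of Frohn and Giesl for linear *Constrained Horn Clauses* (CHCs). It is sound and refutationally complete, but it may diverge even with oracles for SMT, redundancy, and acceleration. We give a variant that uses the same oracles and decides satisfiability of *every* linear CHC problem. For the original calculus we find the exact boundary: it can decide all problems with a given control-flow graph iff all reachable components of the graph have cyclomatic number at most two. It fails on flattable systems, which answers a question of Frohn and Giesl. Finally, we show that the three oracles do not suffice to decide non-linear CHCs.

## 1 Introduction

Many program verifiers reduce safety to the satisfiability of CHCs. ADCL [7] searches for a resolution proof depth-first. Whenever the proof contains a loop, it can *learn* a clause for the transitive closure of that loop. Frohn and Giesl prove that ADCL is sound, that every unsatisfiable linear problem has *some* successful derivation, and that one satisfiable problem has no terminating derivation under a reasonable strategy. The last result holds although all undecidable subproblems are delegated to oracles. They ask whether ADCL terminates at least on *flattable* systems, and they propose a lifting to non-linear CHCs as future work.

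**Example 1.** Consider the following CHCs over linear integer arithmetic (LIA):

$$
\begin{aligned}
\top &\implies \mathsf F(0,0,1) && (f)\\
\mathsf F(X,Y,S) &\implies \mathsf F(4X+iY,\,Y,\,0) && (a_i,\ i=1,2,3)\\
\mathsf F(X,Y,S)\land Y=1 &\implies \bot
\end{aligned}
$$

Only two atoms are derivable, and the problem is satisfiable. Yet we will see that no ADCL derivation proves this. Now suppose that learned clauses also allow *zero* iterations. Then we can learn $a_1^*$, $a_2^*$, $m=(a_1^*a_2^*)^*$, $a_3^*$, and $(m\,a_3^*)^*$. The last clause subsumes every sequence of rules, so the search ends.

Starting from this observation, we prove the following.

1. A variant ADCL$^*$ learns reflexive-transitive closures, which can be computed with the original oracle. Under every *ordered* strategy, it terminates with the correct answer on every linear CHC problem (Theorems 7 and 8). So completeness is extended from unsatisfiable problems to all problems, and from some derivation to all ordered derivations.
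2. The change is necessary. The original calculus can decide all problems with a given control-flow graph iff the cyclomatic numbers of its reachable components are at most two (Theorem 9). It can also fail on systems whose transition relation is already transitive (Theorem 10).
3. Linearity is necessary. In some theory all three oracles are computable, but satisfiability of non-linear CHCs is undecidable (Theorem 13).

Sect. 2 recalls ADCL. Sects. 3, 4, and 5 present the three results, and Sect. 6 discusses related work. Where the text only sketches a proof, the full proof is in the appendix.

## 2 Preliminaries

**Constrained Horn Clauses.** As in [7], we fix a complete many-sorted theory with equality, interpreted over a carrier of ground terms. A *linear CHC* has the form $\eta\land\psi\implies\eta'$. Here $\psi$ is a quantifier-free *condition* over the theory, $\eta$ is $\top$ or an atom with an uninterpreted predicate, and $\eta'$ is $\bot$ or such an atom. The symbols of $\eta$ and $\eta'$ are the *source* and the *target* of the clause. A *fact* has source $\top$, a *query* has target $\bot$, and all other clauses are *rules*. A *problem* $\Phi$ is a finite set of CHCs, which are linear until Sect. 5.

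The *relation* $[\![\varphi]\!]$ of a clause consists of the pairs $(\eta\sigma,\eta'\sigma)$ with $\sigma\models\psi$. For a sequence $u$ of clauses, $[\![u]\!]$ is the composition of their relations, which is the relation of the resolvent of $u$. Thus $\Phi$ is unsatisfiable iff $(\top,\bot)\in[\![u]\!]$ for some $u\in\Phi^+$. We write $u\sqsubseteq v$ if $[\![u]\!]\subseteq[\![v]\!]$, and $u\sqsubset v$ if the inclusion is strict. For a set $\Pi$ of clauses, $u\sqsubseteq\Pi$ means that $u\sqsubseteq\pi$ for some $\pi\in\Pi$, and likewise for $\sqsubset$. If $u\sqsubseteq\Pi$, then $u$ is *redundant*.

A clause is *conjunctive* if its condition is a conjunction of literals. Given a condition in negation normal form and a model of it, we can form the conjunction of those of its literals that hold in the model. Doing so for all clauses and models yields a finite set $\mathsf{sip}(\Phi)$ of *original clauses*. They are conjunctive, have satisfiable conditions, and are together equivalent to $\Phi$.

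**Acceleration Techniques.** A *loop at* $\mathsf F$ is a non-empty sequence of clauses that leads from $\mathsf F$ back to $\mathsf F$. An *acceleration technique* maps every loop $u$ of conjunctive clauses to a conjunctive clause $\mathsf{accel}(u)$ with relation $[\![u]\!]^+$, possibly over a richer theory. Following [7], we assume oracles for acceleration, for $\sqsubseteq$, and for satisfiability of conditions.

**Definition 2 (ADCL [7]).** A *state* consists of a set $\Pi$ of clauses, a *trace* $t\in\Pi^k$, and *blocking sets* $B_0,\dots,B_k\subseteq\Pi$. A clause $\varphi$ is *active* if $[\![t\varphi]\!]\ne\emptyset$ and $\varphi\not\sqsubseteq B_k$. To *pop* means to delete $B_k$ and to move the last clause of $t$ to $B_{k-1}$. The rules are as follows.

- **Init:** Start with $\Pi=\mathsf{sip}(\Phi)$, the empty trace, and $B_0=\emptyset$.
- **Step:** Append an active $\varphi\in\Pi$ to $t$, with an empty blocking set.
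- **Accelerate:** Replace a suffix $u$ of $t$ that is a loop by $\varphi=\mathsf{accel}(u)$. Replace the last $|u|$ blocking sets by $\{\varphi\}$, and add the *learned* clause $\varphi$ to $\Pi$.
- **Covered:** Pop if $t$ has a non-empty suffix $u$ with $u\sqsubset\Pi$, or with $u\sqsubseteq\Pi$ and $|u|>1$.
- **Backtrack:** Pop if $t$ is non-empty, does not end with a query, and all rules and queries in $\Pi$ are inactive.
- **Refute:** Return $\mathsf{unsat}$ if $(\top,\bot)\in[\![t]\!]$.
- **Prove:** Return $\mathsf{sat}$ if $t$ is empty and all facts in $\Pi$ are inactive.

Every trace has a non-empty relation. A strategy is *reasonable* [7] if it obeys four conditions.

- (R1) If the trace grew from $t$ to $tu$ while $\Pi$ stayed the same, and $u$ is as in Covered, then Covered is applied.
- (R2) Accelerate takes precedence over Step.
- (R3) Accelerate is only applied to the shortest suffix whose acceleration is not redundant.
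- (R4) On the empty trace, Step only uses facts.

## 3 A Terminating Variant of ADCL

We change what is learned (Sect. 3.1) and where it is learned (Sect. 3.2). Sect. 3.3 shows that the result is a decision procedure.

### 3.1 Reflexive Acceleration

For a loop $u$ at $\mathsf F$, let $[\![u]\!]^*$ be the union of $[\![u]\!]^+$ and the identity on ground $\mathsf F$-atoms. Learned clauses have to be conjunctive so that they can be accelerated again. One might therefore expect that this union needs a stronger oracle, but it does not.

**Lemma 3 (Reflexive Acceleration).** *Let $u$ be a loop of conjunctive clauses with $[\![u]\!]\neq\emptyset$. With two calls to $\mathsf{accel}$, one can compute a conjunctive clause $\mathsf{accel}^*(u)$ with relation $[\![u]\!]^*$.*

*Proof.* Let $\psi(\vec y,\vec y')$ be the condition of $\mathsf{accel}(u)$, where we suppress auxiliary variables. Let $\vec p$ and $\vec q$ have the same sorts as $(\vec y,\vec y')$. Accelerate the clause $\mathsf S(\vec p,\vec q)\implies\mathsf S(\vec q,\vec p)$ for a fresh predicate $\mathsf S$. The resulting conjunctive condition $\chi(\vec p,\vec q,\vec p',\vec q')$ says that $(\vec p',\vec q')$ equals $(\vec p,\vec q)$ or $(\vec q,\vec p)$. Define $\mathsf{accel}^*(u)$ as

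$$
\mathsf F(\vec x)\land\psi(\vec y,\vec y')\land\chi\big((\vec y,\vec y'),(\vec z,\vec z),(\vec x,\vec x'),\vec q'\big)\implies \mathsf F(\vec x').
$$

As $\psi$ is satisfiable, this clause relates $\vec x$ to $\vec x'$ iff $[\![u]\!]^+$ does so or $\vec x=\vec x'$. ∎

**ADCL$^*$** is the calculus of Definition 2 with $\mathsf{accel}^*$ in place of $\mathsf{accel}$. It benefits from the identity

$$
(R_1\cdots R_m)^*=(R_1\cup\dots\cup R_m)^*\qquad\text{for reflexive }R_1,\dots,R_m. \tag{1}
$$

### 3.2 Ordered Strategies

With several predicates, clauses learned at different predicates can be substituted into each other forever (Example 12). We prevent this by fixing an arbitrary linear order on the predicates.

**Definition 4 (Peak).** A *peak* is a loop at some $\mathsf F$ whose clauses only have sources and targets $\le\mathsf F$. It is *open* unless it is a single clause $\varphi$ with $[\![\varphi]\!]=[\![\varphi]\!]^*$.

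**Definition 5 (Ordered Strategy).** A strategy for ADCL$^*$ is *ordered* if the following holds.

- (O1) On the empty trace, Step only uses facts.
- (O2) If some suffix of the trace is an open peak, let $u$ be the shortest one. If $\mathsf{accel}^*(u)\sqsubseteq\Pi$, then Covered is applied. Otherwise, Accelerate is applied to $u$.
- (O3) Accelerate is applied in no other situation.

Covered is indeed applicable in (O2). If $\mathsf{accel}^*(u)\sqsubseteq\Pi$, then $u\sqsubseteq\Pi$, and if moreover $|u|=1$, then $u\sqsubset\Pi$ because $u$ is open. All conditions can be checked with the oracles. The choice of the clause in Step is left free, and no fairness is required.

### 3.3 Properties of ADCL$^*$

We say that $\varphi_1\cdots\varphi_k$ *matches* $w$ if $w=w_1\cdots w_k$ for non-empty sequences $w_i\sqsubseteq\varphi_i$. The next lemma gives both soundness and the lower bounds of Sect. 4. It holds for arbitrary strategies.

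**Lemma 6 (Coverage).** *Consider a derivation of ADCL or ADCL$^*$ that ends in $\mathsf{sat}$. Let $w$ be a sequence of original clauses that starts with a fact and satisfies $[\![w]\!]\ne\emptyset$. Then Backtrack was applied to a trace that matches $w$.*

*Proof (Sketch).* We use induction on $|w|$ and choose a matching trace of minimal length whose last clause is maximal. Covered cannot have removed it, since this would yield a better choice. ∎

**Theorem 7 (Soundness).** *If a derivation of ADCL or ADCL$^*$ ends in $\mathsf{unsat}$, then $\Phi$ is unsatisfiable. If it ends in $\mathsf{sat}$, then $\Phi$ is satisfiable. In this case, its least model consists of the atoms $A$ with $(\top,A)\in[\![t]\!]$ for one of the finitely many traces $t$ to which Backtrack was applied.*

*Proof.* Every learned relation is contained in the reflexive-transitive closure of the union of the original relations. So $(\top,A)\in[\![t]\!]$ implies that $A$ is derivable from $\Phi$, also for $A=\bot$. Conversely, after $\mathsf{sat}$, Lemma 6 shows that every derivable $A$ is reached by a trace to which Backtrack was applied. Such a trace does not end with a query, so $\bot$ is not derivable. ∎

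For ADCL, the first two claims of Theorem 7 are due to [7]. We now state our main result.

**Theorem 8 (Termination).** *Let $\Phi$ be a linear CHC problem. Every derivation of ADCL$^*$ under an ordered strategy is finite, and if it cannot be extended, then it ends in $\mathsf{sat}$ or $\mathsf{unsat}$. If $\Phi$ has a single predicate, then the same holds for every reasonable strategy.*

*Proof (Sketch).* A trace that avoids open peaks has bounded length. By induction along the order, only finitely many peaks go from $\mathsf F$ to $\mathsf F$ through smaller predicates. By (1), every clause learned at $\mathsf F$ is the closure of a set of such peaks. ∎

Hence ADCL$^*$ decides satisfiability of linear CHCs in every theory, relative to the oracles of [7].

## 4 The Limits of ADCL

We return to the original calculus. The *control-flow graph* of $\Phi$ has the vertices $\top$, $\bot$, and the predicates. It has one edge for each original clause, from its source to its target. For such a multigraph $G$, let $\mu(G)$ be the largest *cyclomatic number* $|E|-|V|+1$ of a strongly connected component $(V,E)$ that is reachable from $\top$. We disregard graphs with an edge from $\top$ to $\bot$, as their problems are unsatisfiable.

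**Theorem 9 (Dichotomy).** *Let $G$ be a control-flow graph.*

*(a) If $\mu(G)\le2$, then ADCL has a strategy, computable with the oracles, that decides every problem with graph $G$.*

*(b) If $\mu(G)\ge3$, then there is a satisfiable LIA problem $\Phi_G$ with graph $G$ and a finite least model such that no ADCL derivation ends in $\mathsf{sat}$ or $\mathsf{unsat}$.*

To define $\Phi_G$, we number the facts, the rules, and the queries of $G$ separately, starting from 1. Let $d$ be the number of rules. The $i$-th edge of each kind becomes

$$
\begin{aligned}
\top&\implies\mathsf F(0,0,i),\\
\mathsf F(X,Y,S)&\implies\mathsf F'\big((d+1)X+iY,\;Y,\;0\big),\\
\mathsf F(X,Y,S)\land Y=i&\implies\bot,
\end{aligned}
$$

respectively, where $\mathsf F$ and $\mathsf F'$ are the predicates of that edge. Example 1 is the smallest instance.

*Proof (Sketch).* For (a), each component has a vertex that lies on all of its cycles, and three learned clauses at this vertex suffice. For (b), we show that $G$ has an infinite walk without a *square*, i.e., without a non-empty infix $vv$. By Lemma 6, every prefix of this walk has to be represented by some trace. But each trace represents at most one square-free walk. ∎

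The use of square-free words is taken from the non-termination proof in [7]. That proof encodes the computation of such a word in CHCs and only covers reasonable strategies. Part (b) needs just three affine rules and covers all derivations.

A system is *flattable* if its reachable states are already reached by finitely many path schemes $u_0v_1^*u_1\cdots v_k^*u_k$ [4]. It is *globally flattable* if such schemes even yield its whole reachability relation (cf. [11]). Since $\Phi_G$ has a finite least model, it is flattable. So Theorem 9 already gives a negative answer to the question from [7]. The stronger notion does not help either.

**Theorem 10 (Flattable Systems).** *There is a satisfiable LIA problem with one predicate such that the union of the relations of its rules is transitive, but no ADCL derivation ends in $\mathsf{sat}$ or $\mathsf{unsat}$.*

*Proof (Sketch).* We add two shortcut rules to three rules that record their history. Each step can be bypassed by one of the shortcuts, but no single clause can use both. ∎

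**Remark 11.** Theorem 9 concerns the graph as given. Suppose that $\Phi$ has one predicate and that its original rules have the conditions $\psi_1,\dots,\psi_d$. Writing $\vec p_i=(\vec y_i,\vec y_i')$, we can replace these rules by

$$
\begin{aligned}
\mathsf F(\vec x)\land\textstyle\bigwedge_i\psi_i(\vec p_i)&\implies\mathsf H(\vec x,\vec p_1,\dots,\vec p_d),\\
\mathsf H(\vec x,\vec p_1,\dots,\vec p_d)&\implies\mathsf H(\vec x,\vec p_2,\dots,\vec p_d,\vec p_1),\\
\mathsf H(\vec x,\vec p_1,\dots,\vec p_d)\land\vec x=\vec y_1&\implies\mathsf F(\vec y_1').
\end{aligned}
$$

As each $\psi_i$ is satisfiable, the same $\mathsf F$-atoms are derivable, and now $\mu\le2$. So the unmodified calculus can decide the transformed problem. However, this hands the entire transition relation to the oracle at once. ADCL$^*$ only accelerates loops of the given problem that it meets during the search, together with the swap from Lemma 3.

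The problems $\Phi_G$ also show that the order in Theorem 8 cannot be dropped.

**Example 12.** Let $G$ have a fact with target $\mathsf H$ and the rules

$$
p:\mathsf H\to\mathsf F,\quad \bar p:\mathsf F\to\mathsf H,\quad q:\mathsf H\to\mathsf F',\quad \bar q:\mathsf F'\to\mathsf H,\quad a,\bar b:\mathsf F\to\mathsf F',\quad \bar a,b:\mathsf F'\to\mathsf F.
$$

In $\Phi_G$, redundancy between sequences of rules and learned clauses is inclusion of the corresponding regular languages (see the proof of Theorem 9). After the fact, ADCL$^*$ can append $p\,a\,\bar a$ and learn $M_0=(a\bar a)^*$. It then appends $\bar p$ and learns $(pM_0\bar p)^*$. Next it appends $q\,b\,M_0\,\bar b$ and learns $N_0=(bM_0\bar b)^*$. It appends $\bar q$, learns $(qN_0\bar q)^*$, and accelerates the two loops at $\mathsf H$ into one. It continues in this way with $M_{i+1}=(aN_i\bar a)^*$ and $N_{i+1}=(bM_{i+1}\bar b)^*$.

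Read $a,\bar a$ and $b,\bar b$ as pairs of brackets. Every round increases the nesting depth, so none of these accelerations is redundant and (R1) never applies. This derivation is reasonable and infinite.

## 5 Non-Linear CHCs

The body of a *non-linear* CHC contains several atoms with uninterpreted predicates. One would like to extend Theorem 8 to such clauses. This is impossible, no matter how the oracles are used.

**Theorem 13 (Non-Linear CHCs).** *There is a complete theory with equality in which satisfiability of conditions, redundancy, and acceleration are computable without extending the theory, but satisfiability is undecidable for CHC problems with one unary predicate and three clauses.*

*Proof (Sketch).* The elements of the structure carry hidden labels, which are nodes of binary trees. The depth of the $n$-th tree encodes the running time of the $n$-th Turing machine. A non-linear clause can evaluate a tree from the leaves upwards and thus detects whether it is finite. Unfoldings of a linear clause have bounded pathwidth, so they can only inspect a bounded part of each tree. Hence every transitive closure is reached after finitely many iterations. ∎

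By Theorem 8, satisfiability of linear CHCs is decidable in this theory.

## 6 Related Work and Conclusion

The closest work is [7], whose calculus and oracle model we use. Its successors, accelerated bounded model checking [8] and transitive relation learning [9], may diverge as well. Weiser, Esen, and Rümmer [17] prove refutational completeness of fair constrained resolution for linear and non-linear CHCs, but this procedure need not terminate either. Flat acceleration terminates precisely on flattable systems [4, 11]. By Theorems 9 and 10, ADCL does not subsume it, whereas ADCL$^*$ does not depend on flattability.

The ideas behind ADCL$^*$ come from automata theory. Decomposing paths at their largest vertex goes back to Kleene's theorem in the form of McNaughton and Yamada [12], and Tarjan [15] applied path expressions to program analysis. Identity (1) is the reason why every regular language is a finite union of union-free ones, see [13]. We show that these ideas can be realised within the rules of ADCL, with conjunctive clauses and the original oracle.

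Non-repetitive walks were studied by Currie [5]. Badkobeh and Ochem [3] give overlap-free walks on small graphs, which correspond to square-free edge sequences. Lemma 16 below is close to these results, and we include a direct proof. It uses the words of Thue [16] and the paperfolding word, whose squares were determined in [2].

That trees separate recursion from iteration is an idea of Paterson and Hewitt [14]. The link between linear Datalog and pathwidth is developed in [1, 6]. Theorem 13 combines these ideas with computable oracles. It applies in particular to approaches that solve non-linear CHCs by repeated calls to a linear solver [10].

Our termination results are relative to exact oracles, and we have not implemented ADCL$^*$. The theory in Theorem 13 is built for the purpose, so the theorem leaves room for positive results in particular theories. The strategy in Theorem 9 (a) skips some accelerations and is therefore not reasonable in general. We do not know whether it can be replaced by a reasonable one.

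## A Auxiliary Lemmas

We view a derivation as a tree. The root is the empty trace. Whenever Step or Accelerate puts a clause on the trace, it creates a new *node*, which is a child of the node below it. A node has a trace and a blocking set. It exists until it is popped or erased by Accelerate. Its blocking set consists of the last clauses of its popped children and, if Accelerate created the node, of its own last clause.

**Lemma 14 (Progress).** *In ADCL and ADCL$^*$, the following holds.*

*(a) A derivation with finitely many Accelerate steps and traces of bounded length is finite.*

*(b) If the trace is empty, then Prove or a Step with a fact is applicable. If it starts with a fact, then Step, Backtrack, or Refute is applicable.*

*Proof.* (a) After the last Accelerate step, $\Pi$ is fixed. A clause that has been popped is inactive at the parent node from then on. So every node gets at most $|\Pi|$ further children. As the depth is bounded, the tree is finite, and every remaining non-final step creates or pops a node.

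(b) The first claim is immediate. If the trace starts with a fact and ends with a query, then Refute applies, as its relation is non-empty. If it does not end with a query, then Step or Backtrack applies. ∎

As in [7], we assign languages of original clauses to the clauses of an ADCL derivation. Let $\mathcal L(\varphi)=\{\varphi\}$ if $\varphi$ is original. Let $\mathcal L(\varphi)=\mathcal L(u)^+$ if $\varphi$ is first learned from $u$. We extend $\mathcal L$ to sequences by concatenation. The next lemma is essentially from [7].

**Lemma 15 (Languages).** *We have $[\![u]\!]=\bigcup_{w\in\mathcal L(u)}[\![w]\!]$. All words of $\mathcal L(u)$ contain the same letters, and at most one of them is square-free.*

*Proof.* We use induction on the construction of $\mathcal L(u)$. The first two claims are clearly preserved by concatenation and by $^+$. For the third, note that all infixes of a square-free word are square-free. This settles concatenation. If $w_1\cdots w_m\in L^+$ is square-free with $w_i\in L$, then every $w_i$ is the only square-free word of $L$, and hence $m=1$. ∎

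**Lemma 16 (Square-Free Walks).** *Every strongly connected directed multigraph with $|E|-|V|+1\ge3$ has an infinite walk whose sequence of edges is square-free.*

*Proof.* We use two results of Thue [16]. There is an infinite square-free word over three letters. There is also an infinite binary word without *overlaps*, i.e., without infixes of length $2p+1$ and period $p\geq1$.

By keeping the first three ears of an ear decomposition, we may assume $|E|-|V|=2$. Call a vertex *branching* if its out-degree exceeds 1. Every cycle contains a branching vertex, as otherwise it could not be left. So a square in a walk is still a non-empty square after we delete all edges that leave non-branching vertices. We may therefore contract these edges. What remains is one vertex with three self-loops, or two vertices $P,Q$ of out-degree 2 with at most one self-loop each. In the first case, we use Thue's ternary word. Otherwise there are three cases.

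*Only $P$ has a self-loop $a$.* Then there are edges $b:P\to Q$ and $c,c':Q\to P$. Substitute $a$, $bc$, $bc'$ for the letters of the ternary word. Deleting all $b$ from a square in this walk would yield a non-empty square in the ternary word.

*Both vertices have a self-loop.* Then there is exactly one edge for each ordered pair of vertices. Use the overlap-free word as the sequence of vertices. A square of edges would be an overlap of vertices.

*There is no self-loop.* Then there are two edges in each direction. In step $i=2^km$ with $m$ odd, take the first or the second available edge according to $m\bmod4$. A square has an even period $p=2^\ell p'$ with $\ell\ge1$ and $p'$ odd. Its first half contains a position $i=2^{\ell-1}m$ with $m$ odd. Then $i+p=2^{\ell-1}(m+2p')$ and $m+2p'\not\equiv m\pmod4$. So the edges at $i$ and $i+p$ differ, a contradiction. ∎

## B Missing Proofs

### B.1 Proof of Lemma 6

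We call the root *closed*. Any other node is *finished* if its parent is closed and it is popped. A finished node is *closed* if it is popped by Backtrack. All ancestors of a finished node are closed. A closed node is *left* when Backtrack or Prove is applied to it. We identify nodes with their traces when no confusion arises.

*Claim.* Let $t$ be closed, and let $\pi$ belong to $\Pi$ when $t$ is left. Suppose that $t\pi$ matches a prefix $w'$ of $w$. Then $t$ is finished and matches $w'$, or $t$ has a finished child $t\pi'$ with $\pi\sqsubseteq\pi'$, which then also matches $w'$.

Indeed, $[\![t\pi]\!]\supseteq[\![w']\!]\ne\emptyset$. Moreover, $\pi$ is a fact if $t$ is the root, and a rule or query otherwise. So $\pi$ is inactive when $t$ is left. Thus $\pi\sqsubseteq\pi'$ for some $\pi'$ in the blocking set of $t$. If $\pi'$ stems from a popped child, we are done. Otherwise $\pi'$ is the last clause of $t$ and is a result of acceleration. Then $\pi'\pi\sqsubseteq\pi'\pi'\sqsubseteq\pi'$, so $t$ matches $w'$. This proves the claim.

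We show by induction that every prefix $w'$ of $w$ is matched by a closed node. The root matches the empty prefix. Let $w'=w''\pi$, and let the closed node $t''$ match $w''$. Since $\pi$ is original, the claim applies to $t''$ and $\pi$. So some finished node matches $w'$. Among the finitely many such nodes, choose $s$ of minimal depth and, subject to this, with a $\sqsubset$-maximal last clause.

Suppose that $s$ is popped by Covered. Then $s=tu$ and $u\sqsubseteq\pi_0$ for a clause $\pi_0$ known at that time, where $|u|>1$ or $u\sqsubset\pi_0$. The ancestor $t$ is closed and is left later, and $t\pi_0$ matches $w'$. By the claim, $w'$ is matched by the finished node $t$, or by a finished node $t\pi'$ with $\pi_0\sqsubseteq\pi'$. This node has a smaller depth than $s$, or it has the same depth and a strictly larger last clause. Both contradict the choice of $s$. Hence $s$ is closed. ∎

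### B.2 Proof of Theorem 8

Let $\Phi$ have $n$ predicates, and consider an ordered derivation. By (O1), every non-empty trace starts with a fact. If (O2) applies, then the rule it demands is applicable. Otherwise Lemma 14 (b) provides a rule. So the derivation can only stop at $\mathsf{sat}$ or $\mathsf{unsat}$. It remains to verify the hypotheses of Lemma 14 (a).

**Traces are bounded.** By (O2), Step is never applied to a trace that ends with an open peak. The other rules create no new proper prefixes. Hence:

$$
\text{No proper prefix of a trace ends with an open peak.}\tag{2}
$$

Consider the sequence of targets of a trace without its last clause. Let $\ell_i$ be the maximal length of an infix of such a sequence that only contains the $i$ smallest predicates. Within such an infix, two non-adjacent occurrences of the $i$-th predicate would enclose a peak of length at least 2, contradicting (2). So this predicate occurs at most twice, and only at adjacent positions. Thus $\ell_0=0$ and $\ell_i\le2\ell_{i-1}+2$, which gives $\ell_n\le2^{n+1}-2$. So all traces are shorter than $2^{n+1}$.

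**Finitely many clauses are learned.** We use induction along the order. Assume that only finitely many clauses are learned at predicates below $\mathsf F$. Consider the loops at $\mathsf F$ that are shorter than $2^{n+1}$ and consist of these clauses and original clauses. Let $E$ be the finite set of their relations. We show that every clause learned at $\mathsf F$ has the relation $(\bigcup E')^*$ for some $E'\subseteq E$. For this we use an inner induction on the time of learning. Let $u$ be the accelerated peak.

- Suppose that $u$ visits $\mathsf F$ only at its two ends. Then it contains no clause learned at $\mathsf F$, since it would consist of that clause alone and would not be open. So $[\![u]\!]\in E$.
- Otherwise $u=u_1u_2$ for two peaks at $\mathsf F$. By (2), $u_1$ is not open. As $u$ is the shortest open peak that is a suffix, $u_2$ is not open either. So each $u_i$ is a single clause with $[\![u_i]\!]=[\![u_i]\!]^*$, which is original or was learned earlier. In both cases $[\![u_i]\!]=(\bigcup E_i)^*$ for some $E_i\subseteq E$. By (1), $[\![u]\!]^*=(\bigcup(E_1\cup E_2))^*$.

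Redundant clauses are never learned, so Accelerate is applied at most $2^{|E|}$ times at $\mathsf F$.

**A single predicate.** Now let $\Phi$ have one predicate and $d$ original rules, and let the strategy be reasonable. As before, the derivation cannot get stuck.

Suppose that Step appends a rule $\varphi$ with $[\![\varphi]\!]\ne[\![\varphi]\!]^*$. Then $\varphi$ is original. If $\mathsf{accel}^*(\varphi)\sqsubseteq\Pi$, then $\varphi\sqsubset\Pi$, and (R1) pops it. Otherwise, by (R2) and (R3), the next step pops $\varphi$ or accelerates $\varphi$ alone. So every accelerated suffix is a single original rule or consists of clauses with reflexive and transitive relations. By (1) and induction, every learned relation is the reflexive-transitive closure of a union of original relations. By (R3), there are at most $2^d$ Accelerate steps.

After the last of them, suppose that Step appends two rules on top of each other, forming a suffix $u$. If $\mathsf{accel}^*(u)\sqsubseteq\Pi$, then (R1) enforces Covered. Otherwise (R2) forbids Step. So the traces are bounded, and Lemma 14 (a) applies. ∎

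### B.3 Proof of Theorem 9

**(a)** In each reachable component that has an edge, choose a *hub* $\mathsf Q$ of maximal out-degree within the component. Since $|E|-|V|\le1$, all other vertices have out-degree 1 there. So every cycle of the component passes through $\mathsf Q$. Moreover, there are at most two simple cycles $x,y$ from $\mathsf Q$ to $\mathsf Q$, where we put $y=x$ if there is only one. Let

$$
\alpha=[\![x]\!]^+,\qquad \beta=[\![y]\!]^+,\qquad \gamma=(\alpha\beta)^+ .
$$

A clause from $\mathsf Q$ to $\mathsf Q$ is *special* if its relation is $\alpha$, $\beta$, or $\gamma$. The strategy starts traces with facts and uses the first of the following cases that applies.

1. For some hub, the trace has a suffix $u\in\{x,y\}$ that is not a single special clause, or a suffix $u$ of two clauses with the relations $\alpha$ and $\beta$, in this order. Apply Covered if $\mathsf{accel}(u)\sqsubseteq\Pi$, and accelerate $u$ otherwise.
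2. Covered is applicable. Apply it.
3. Apply any rule other than Accelerate.

In case 1, Covered is applicable when it is demanded, because $|u|=1$ implies $u\sqsubset\mathsf{accel}(u)$. By Lemma 14 (b), the strategy never gets stuck. All learned clauses are special and are not redundant when learned. So at most three are learned per hub.

Step is only used in case 3. Consider a trace without its last clause. By case 1, two consecutive visits of $\mathsf Q$ are connected by a single special clause, and the pair $\alpha\beta$ does not occur. The pairs $\alpha\alpha$, $\beta\beta$, $\gamma\gamma$, $\alpha\gamma$, and $\gamma\beta$ are each contained in one of their two factors, so case 2 excludes them. Only $\beta\alpha$, $\beta\gamma$, and $\gamma\alpha$ remain. Hence at most three special clauses occur in a row, and each hub is visited at most four times. As every reachable cycle contains a hub, the traces are bounded. Lemma 14 (a) and Theorem 7 complete the proof.

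**(b)** All derivable atoms of $\Phi_G$ have $X=Y=0$, and their last argument is 0 or the number of a fact. So no query applies, and the least model is finite. By Theorem 7, no derivation ends in $\mathsf{unsat}$.

Take an infinite square-free walk from Lemma 16 and a shortest path from $\top$ to one of its vertices. Follow this path, and then follow the walk from an occurrence of that vertex. The edges of the path occur only once, so the result is still square-free. Let $w$ be any of its infinitely many non-empty prefixes. Then $[\![w]\!]\ne\emptyset$, since the rules have no guards.

Suppose that a derivation ends in $\mathsf{sat}$. By Lemma 6, one of its traces $t=\varphi_1\cdots\varphi_k$ matches $w=w_1\cdots w_k$. Here $\varphi_1$ is a fact and hence original. The last argument identifies each fact and is set to 0 by every rule. So $w_1\sqsubseteq\varphi_1$ implies $w_1=\varphi_1$.

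A walk of rules maps $(0,1,0)$ to $(z,1,0)$, where the digits of $z$ in base $d+1$ are the numbers of these rules. As all digits are non-zero, $z$ determines the walk. So for $i>1$, Lemma 15 and $w_i\sqsubseteq\varphi_i$ imply $w_i\in\mathcal L(\varphi_i)$. Thus $w\in\mathcal L(t)$. But the derivation has finitely many traces, and the language of each contains at most one square-free word. This is a contradiction. ∎

### B.4 Proof of Theorem 10

Consider the problem

$$
\begin{aligned}
X=0&\implies\mathsf F(X,Y)&&(f)\\
\mathsf F(X,Y)\land X\ge0&\implies\mathsf F(4X+i,Y)&&(a_i,\ i=1,2,3)\\
\mathsf F(X,Y)\land X'>X\land Y\ge0&\implies\mathsf F(X',Y)&&(s_0)\\
\mathsf F(X,Y)\land X'>X\land Y<0&\implies\mathsf F(X',Y)&&(s_1)\\
\mathsf F(X,Y)\land X<0&\implies\bot.
\end{aligned}
$$

It is satisfiable. The union of its rules is $X'>X\land Y'=Y$, which is transitive.

Suppose that a derivation ends in $\mathsf{sat}$. Let $w=fv$ for a square-free word $v$ over $a_1,a_2,a_3$. By Lemma 6, some trace $t=\varphi_1\cdots\varphi_k$ matches $w=w_1\cdots w_k$. We have $w_1=f=\varphi_1$, because $X>0$ holds after any rule.

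Let $i>1$. If $s_0$ occurs in one word of $\mathcal L(\varphi_i)$, then it occurs in all of them, by Lemma 15. Then $\varphi_i$ only applies for $Y\ge0$, contradicting $w_i\sqsubseteq\varphi_i$. The same argument excludes $s_1$. Starting from $X=0$, a word over $a_1,a_2,a_3$ is determined by its result, so $w_i\in\mathcal L(\varphi_i)$. Thus $w\in\mathcal L(t)$ for each of infinitely many square-free words $w$. As in B.3, this contradicts Lemma 15. ∎

### B.5 Proof of Theorem 13

**The theory.** Let $K$ be a forest of complete ordered binary trees. For each $n$, it contains a tree $T_n$ whose depth is one more than the running time of the $n$-th Turing machine on the empty input. If the machine diverges, then $T_n$ is infinite and has no leaves. In addition, $K$ contains infinitely many *spare* trees of each finite depth. We code a node by its tree and its position. Then the set of nodes, parents, children, and the property of being a leaf are computable.

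The *labels* are the nodes of $K$ and two further symbols $e$ and $*$. A triple $(v,y,z)$ of labels is *legal* if

- $y=*$ or $z=*$, or
- $y$ and $z$ are the left and the right child of $v$, or
- $v$ is a leaf and $y=z=e$.

We build a countable set with a computable labelling and a computable ternary relation $R$. All triples of $R$ have legal labels, and the following *extension property* holds.

> (E) Let $A$ be a finite set of elements, and let $b$ be a new symbol with some label. Let $P$ be a set of triples over $A\cup\{b\}$ that contain $b$ and have legal labels. Then there is an element outside $A$ with the label of $b$ whose $R$-triples with elements of $A$ and itself are exactly those prescribed by $P$.

To achieve this, we go through all such requirements in turn. For each, we add one element and the prescribed triples. Triples among existing elements are never changed.

The signature has a constant for every element and a relation symbol for every quantifier-free formula over $R$ and $=$. So every condition is equivalent to a single literal. The labels are not part of the signature. Our theory is the complete theory of this structure.

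**Undecidability.** Let $c$ be labelled $e$, and let $c_n$ be labelled with the root of $T_n$. Consider

$$
\top\implies\mathsf D(c),\qquad \mathsf D(Y)\land\mathsf D(Z)\land R(X,Y,Z)\implies\mathsf D(X),\qquad \mathsf D(c_n)\implies\bot .
$$

By induction, every element with a derivable $\mathsf D$-atom is labelled $e$ or with a node of a finite tree. Conversely, let $T_n$ be finite. Starting at $c_n$, we use (E) to choose elements for all nodes of $T_n$ from the top down. We require that each inner element is related to its two children, and that each leaf element $b$ satisfies $R(b,c,c)$. Then $\mathsf D(c_n)$ is derivable. So the problem is unsatisfiable iff the $n$-th machine halts.

**Locality.** A *primitive* formula $\theta(\vec x)$ is an existentially quantified conjunction of literals over $R$ and $=$, without constants. It has *width* at most $k$ if there is a sequence of sets of at most $k$ variables, called *bags*, such that

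- every bag contains $\vec x$,
- the variables of each literal lie in a common bag, and
- the bags that contain any given variable are consecutive.

Let $r=2k$ and $\rho=3r+1$. The *$k$-type* of a tuple $\vec a$ records three things: the literals over $R$ and $=$ that $\vec a$ satisfies, the entries labelled $e$ and those labelled $*$, and the isomorphism type of the $\rho$-neighbourhood in $K$ of the other labels. Isomorphisms must respect left children, right children, leaves, and the label of each entry. For tuples of a fixed length, there are finitely many $k$-types.

**Lemma 17 (Locality).** *Let $\theta$ be primitive of width at most $k$. Whether $\theta(\vec a)$ holds is decidable and depends only on the $k$-type of $\vec a$.*

*Proof.* Identify variables that $\theta$ equates, and also free variables with equal values in $\vec a$. This does not increase the width. We may assume that no atom occurs with both signs, that no literal has the form $x\neq x$, and that $\vec a$ satisfies all equations and other literals among the free variables. Otherwise $\theta$ fails for all tuples of this type.

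By (E), $\theta(\vec a)$ now holds iff there is a *legal labelling*. This is a labelling $g$ of the variables that agrees with the labels of $\vec a$ and makes all positive $R$-literals legal. To see this, add new elements for the quantified variables one at a time, each with exactly the required triples.

Let $g$ be a legal labelling. Let $V$ be the least set of variables that contains all free variables not labelled $*$, and that contains $v$ whenever $R(v,y,z)$ is a positive literal with $y,z\in V$. By legality, no variable of $V$ is labelled $*$. If we relabel all variables outside $V$ with $*$, the labelling remains legal. We assume that this has been done.

Call a node of $K$ *low* if its height above the leaves is at most $r$. We claim that every node $g(v)$ with $v\in V$ is low or has distance at most $r$ from a label of $\vec a$. Suppose not. Then the descendants of $g(v)$ down to depth $r$ are neither leaves nor labels of $\vec a$. A variable of $V$ with such a label entered $V$ through a literal whose other two variables lie in $V$ and carry the two children as labels. Starting from $v$, we obtain a complete binary tree of depth $r=2k$. Its vertices are variables, which are distinct because their labels are, and adjacent variables share a literal. But a complete binary tree of depth $2k$ has pathwidth $k$, so some bag has more than $k$ variables. This proves the claim.

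The low nodes form maximal subtrees of diameter at most $2r$. Call such a subtree *near* if it has a node at distance at most $r+1$ from a label of $\vec a$, and *far* otherwise. Near subtrees lie in the $\rho$-neighbourhood. So by the claim, every node used by $g$ lies in this neighbourhood or in a far subtree. If $g$ uses a node of a far subtree, then every adjacent node used by $g$ is low, again by the claim. It therefore belongs to the same subtree.

Let $\vec a'$ have the same $k$-type as $\vec a$, witnessed by the isomorphism $\iota$. Keep the labels $e$ and $*$ and the labels in far subtrees, and apply $\iota$ to all others. In each positive literal that does not have $*$ in its second or third position, either all nodes of $K$ are kept or all are moved. So we obtain a legal labelling for $\vec a'$.

Similarly, we can move all far subtrees into one spare tree of depth $r$, since labellings need not be injective. Thus it suffices to search a computable finite set of labels. ∎

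**Satisfiability and redundancy.** The relation of a sequence of clauses is defined by a finite disjunction of primitive formulas, where we treat the constants $\vec c$ as additional free variables. The same holds for the satisfiability of a condition, which is therefore decidable by Lemma 17.

To decide an inclusion, let $k$ bound the widths of the formulas involved, and let $m$ be the number of their free variables besides $\vec c$. By Lemma 17, it suffices to compute finitely many $m$-tuples $\vec a$ that realise all possible $k$-types of $(\vec a,\vec c)$.

Given any $\vec a$, link two labels of $(\vec a,\vec c)$ in $K$ if their distance is at most $2\rho+1$, and consider the connected classes. If a class contains a label of $\vec c$, then all its members are within distance $m(2\rho+1)$ of a label of $\vec c$. The $\rho$-neighbourhood of any other class is connected and has diameter at most $D=m(2\rho+1)+2\rho$. The subtree below its topmost node, cut off at depth $D+1$, is a complete tree. So we can move the class into an otherwise unused spare tree of depth at most $D+1$ without changing the isomorphism type of the neighbourhood. This preserves legal triples, so by (E) the same literals can be realised with the new labels.

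Hence all types are realised with labels from a computable finite set. For each choice of such labels and each compatible set of literals, (E) lets us find a tuple. So redundancy is decidable, and so is inclusion between arbitrary existential formulas.

**Acceleration.** Let $u$ be a loop. For every $N\geq1$, the relation $[\![u]\!]^N$ is defined by a disjunction of primitive formulas whose width $k$ does not depend on $N$. To see this, take one bag for each of the $N$ copies of $u$, and add the free variables and $\vec c$ to all bags. By Lemma 17, every $[\![u]\!]^N$ is a union of $k$-types. There are finitely many types, so the increasing chain of the relations $[\![u]\!]\cup\dots\cup[\![u]\!]^N$ becomes stationary.

With the inclusion test, we find an $N$ for which this relation contains $[\![u]\!]^{N+1}$. It then equals $[\![u]\!]^+$. It is defined by an existential formula whose matrix is equivalent to a single literal, which yields the conjunctive clause $\mathsf{accel}(u)$. ∎
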